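\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\cat}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\Set}{\cat{Set}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\elt}{\operatorname{elt}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\step}[1]{\begin{itemize}\item #1\end{itemize}\noindent\ignorespaces}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{prf}[1][Proof]{\par\vspace{1ex}\noindent{\bfseries #1. }}
{\hspace*{\fill}$\Box$\par\vspace{2ex}}

\begin{document}

\title{Weak $n$-categories: comparing slices through their algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

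\begin{abstract}
We give a short proof of Cheng's theorem that slicing a tidy symmetric
multicategory corresponds to forming the `free operad' monad of its
associated cartesian monad. We show that the two resulting monads have
the same algebras. This rests on one identity, proved by induction on a
tree, and requires no construction of free operads. The agreement of
Baez--Dolan and Leinster opetopes follows.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Opetopes serve as the shapes of cells in several definitions of weak
$n$-category. Baez and Dolan \cite{bd} build them from symmetric
multicategories, Hermida, Makkai and Power \cite{hmp} from generalised
multicategories, and Leinster \cite{lei1,lei2} from cartesian monads.
Each construction starts with a trivial structure and repeats a `slicing'
step, which raises the dimension by one. Cheng compared the first two
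constructions in \cite{che1}, having modified the first so that a
multicategory has a \emph{category} of objects. In \cite{che2} she
compared the first with the third, and that comparison is our subject.

Cheng associates a cartesian monad $\zeta(Q)$ to every tidy symmetric
multicategory $Q$. Writing $Q^+$ for the Baez--Dolan slice and $(-)'$ for
Leinster's free operad monad, her main theorem
\cite[Proposition~2.2]{che2} is that
\[\zeta(Q)'\cong\zeta(Q^+).\]
Her proof presents the free operad as the colimit of a nested sequence and
embeds each term in a set of labelled trees. It then remains to check that
the induced map is surjective and respects the monad structures; these
checks are left to the reader.

The closest later work is that of Kock, Joyal, Batanin and Mascari
\cite[Theorem~3.16]{kjbm}. They define a slice of polynomial monads and
show that it agrees with Leinster's. This route uses the correspondence
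between operads and monads over a given monad, and the description of free
polynomial monads by trees (see also \cite{gk}). To reach Cheng's theorem
from there, one must also translate symmetric multicategories into
polynomial monads, as in \cite{kock}, and match the two slices under that
translation. Szawiel and Zawadowski \cite{sz} obtain a further form of the
slice from free monoids in monoidal fibrations, and compare it with the
polynomial one.

All these arguments begin from a description of a free object. Here we
compare algebras instead. An algebra for $\zeta(Q^+)$ is a way of
evaluating labelled trees, and a $\zeta(Q)$-operad is a way of evaluating
those of height two. The one point of substance is that an operad treats a
whole tree just as it treats a single node labelled by the value of that
tree. This is Lemma~\ref{key}. Once the algebras agree, the monads agree,
units and multiplications included. We need no colimit construction, no
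normal forms for trees and no theory of polynomial functors. The existence
of free $\zeta(Q)$-operads comes out of the argument.

The guiding idea is due to Baez and Dolan, who \emph{define} their slice
by its algebras \cite[Definition~15]{bd}. The polynomial counterpart of
that description appears in \cite[Section~2.6]{hl}, and Uemura \cite{uem}
uses it to compare his own opetopes with the polynomial ones. It is also
classical that an ordinary operad may be specified by its composites along
all trees (see \cite{markl}). What we add is a direct argument of this
kind between Cheng's explicit slice and Leinster's operads, with no
intermediate theory.

In Section~\ref{multi} we recall the structures involved and write out
the axioms for a $\zeta(Q)$-operad in elements. In Section~\ref{opes} we
recall the slice, prove the theorem and apply it to opetopes. The routine
verification that $\zeta(Q)$ is a suitable monad is placed in
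Appendix~\ref{app}. From \cite{che2} we take only definitions. From
\cite{che1} we take the construction of the multicategory $Q^+$, which the
statement of the theorem presupposes, and, for the final corollary alone,
the comparison with multitopes.

\subsubsection*{Terminology}

\begin{enumerate}
\renewcommand{\labelenumi}{\roman{enumi})}
\item Multicategories are small. `Operad' always means an operad for a
cartesian monad, in Leinster's sense.
\item Square brackets denote isomorphism classes. If $X$ is a set over
$S$, then $X_s$ is its fibre over $s\in S$.
\item Trees are finite, planar and rooted, with the root edge at the
bottom. A node may have no incoming edges. The \emph{bare edge} is the
tree without nodes; its one edge is both leaf and root.
\end{enumerate}

\section{Multicategories and monads}\label{multi}

\subsection{Tidy symmetric multicategories}

A \emph{symmetric multicategory} $Q$ has a category $\C=o(Q)$ of objects
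and sets $Q(x_1,\ldots,x_m;x)$ of arrows. There is an associative and
unital composition $g\circ(h_1,\ldots,h_m)$. Permutations act on the
right, taking $g\in Q(x_1,\ldots,x_m;x)$ to
$g\sigma\in Q(x_{\sigma1},\ldots,x_{\sigma m};x)$, and composition is
equivariant in the usual two senses. Finally, each morphism $u:x\lra y$ of
$\C$ gives an arrow $\iota(u)\in Q(x;y)$, functorially in $u$.

The category $\elt Q$ has the arrows of $Q$ as its objects. A morphism
$g\lra g'$ consists of a permutation $\sigma$ and morphisms
$u,u_1,\ldots,u_m$ of $\C$ with
\[g'=\bigl(\iota(u)\circ g\circ(\iota(u_1),\ldots,\iota(u_m))\bigr)\sigma.\]

\begin{definition}
$Q$ is \emph{tidy} if $\C$ is equivalent to a discrete category, and
$g\sigma=g$ holds only when $\sigma$ is the identity.
\end{definition}

The first condition says that $\C$ is a groupoid with at most one morphism
from any object to any other, and with only identities as endomorphisms.

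\begin{lemma}\label{rigid}
If $Q$ is tidy then $\elt Q$ is equivalent to a discrete category.
\end{lemma}

\begin{prf}
It is a groupoid because $\C$ is, so we need only consider automorphisms.
Every arrow is isomorphic to an arrow $g$ in whose source any two
isomorphic objects are equal. In an automorphism of such a $g$, the
morphisms $u$ and $u_i$ are endomorphisms, hence identities. So
$g\sigma=g$, and $\sigma$ is the identity too.
\end{prf}

\subsection{Operads for a cartesian monad}

Let $\E$ be a category with finite limits. A monad $(T,\eta,\mu)$ on $\E$
is \emph{cartesian} if $T$ preserves pullbacks and the naturality squares
of $\eta$ and $\mu$ are pullbacks. A \emph{collection} is an object
$d:A\lra T1$ of $\E/T1$. Collections form a monoidal category, whose unit
is $\eta:1\lra T1$ and whose product is
\[A\otimes A'=A\times_{T1}TA'\lra TA'\stackrel{Td}{\lra}TT1
  \stackrel{\mu}{\lra}T1 .\]

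\begin{definition}
A \emph{$T$-operad} is a monoid in this monoidal category. When the
forgetful functor from $T$-operads to collections has a left adjoint, we
write $(\E,T)'=(\E/T1,T')$ for the induced monad.
\end{definition}

Leinster constructs the adjoint when $(\E,T)$ is \emph{suitable}. This
means that $\E$ has disjoint finite coproducts stable under pullback; that
sequences of monics have colimits, which commute with pullbacks and have
monic coprojections; and that $T$ preserves these colimits. We shall not
use his construction.

We write \cat{CartMonad} for the category of cartesian monads and
cartesian monad opfunctors \cite{che2}. All we need to know about it is
that an isomorphism of the base categories, together with an isomorphism
of monads, gives an isomorphism in \cat{CartMonad}.

\subsection{The monad of a tidy multicategory}

Let $Q$ be tidy. Write $S$ for the set of isomorphism classes in $\C$, and
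$B$ for the set of isomorphism classes in $\elt Q$. The monad
$\zeta(Q)=(\Set/S,T_Q)$ of \cite{che2} is as follows.

Given a set $X$ over $S$, consider arrows $g\in Q(x_1,\ldots,x_m;x)$
equipped with labels $p_i\in X_{[x_i]}$. Identify $(g;p_1,\ldots,p_m)$
with $(g';p_{\sigma1},\ldots,p_{\sigma m})$ whenever there is a morphism
$g\lra g'$ with permutation $\sigma$. Then $T_QX$ is the set of classes
$[g;p_1,\ldots,p_m]$, such a class lying over $[x]$. In particular
$T_Q1=B$. The unit and multiplication are
\begin{align*}
\eta(p)&=[1_x;p],\\
\mu\bigl[g;[h_1;\mathbf p_1],\ldots,[h_m;\mathbf p_m]\bigr]
  &=[g\circ(h_1,\ldots,h_m);\mathbf p_1,\ldots,\mathbf p_m].
\end{align*}
Here bold letters are lists, $p$ lies over $[x]$, and each representative
$h_i$ is chosen to have target exactly $x_i$.

\begin{proposition}\label{suitable}
$\zeta(Q)$ is a suitable cartesian monad.
\end{proposition}

The proof is in Appendix~\ref{app}. A collection for $T_Q$ is simply a set
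$A$ over $B$. Say that $c\in A$ \emph{fits} an object $x$ if
$c\in A_{[h]}$ for some arrow $h$ with target $x$; this depends only on
$[x]$.

\begin{lemma}\label{operad}
A $T_Q$-operad structure on $A$ consists of
\begin{itemize}
\item an element $e_x\in A_{[1_x]}$ for each object $x$, depending only
on $[x]$;
\item an element $a\circ_g(c_1,\ldots,c_m)$ for each
$g\in Q(x_1,\ldots,x_m;x)$, $a\in A_{[g]}$ and $c_i$ fitting $x_i$, which
lies over $[g\circ(h_1,\ldots,h_m)]$ whenever $h_i$ has target $x_i$ and
$c_i\in A_{[h_i]}$;
\end{itemize}
subject to the following axioms.
\begin{enumerate}
\item[\upshape(O1)] If a morphism $g\lra g'$ has permutation $\sigma$, then
\[a\circ_{g'}(c_{\sigma1},\ldots,c_{\sigma m})=a\circ_g(c_1,\ldots,c_m).\]
\item[\upshape(O2)] $e_x\circ_{1_x}(c)=c$ \ and \
$a\circ_g(e_{x_1},\ldots,e_{x_m})=a$.
\item[\upshape(O3)] If $h_i$ has target $x_i$ and $b_i\in A_{[h_i]}$, then
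\[a\circ_g\bigl(b_1\circ_{h_1}\mathbf c_1,\ldots,b_m\circ_{h_m}\mathbf c_m\bigr)
=\bigl(a\circ_g(b_1,\ldots,b_m)\bigr)\circ_{g\circ(h_1,\ldots,h_m)}
(\mathbf c_1,\ldots,\mathbf c_m).\]
\end{enumerate}
Morphisms of operads are the maps over $B$ which preserve these data.
\end{lemma}

\begin{prf}
The unit collection is $S\lra B$, $[x]\mapsto[1_x]$. The elements of
$A\otimes A$ are the pairs $(a,[g;c_1,\ldots,c_m])$ with $a\in A_{[g]}$.
So the data, subject to (O1), are exactly maps of collections $S\lra A$
and $A\otimes A\lra A$. The unit isomorphisms take $c$ to $([x],[1_x;c])$
and $a$ to $(a,[g;[x_1],\ldots,[x_m]])$. The associativity isomorphism is
\[\bigl(a,[g;(b_i,[h_i;\mathbf c_i])_i]\bigr)\longmapsto
\bigl((a,[g;(b_i)_i]),\,[g\circ(h_i)_i;(\mathbf c_i)_i]\bigr).\]
So the monoid laws are (O2) and (O3).
\end{prf}

\section{Slices and opetopes}\label{opes}

\subsection{The slice of a symmetric multicategory}

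We recall the slice from \cite{che1,che2}. A \emph{configuration} $\alpha$
in $Q$ is a tree together with
\begin{enumerate}
\item a numbering of its nodes and a numbering of its leaves;
\item an arrow $f_i$ of $Q$ at node $i$, whose inputs correspond in order
to the incoming edges of that node;
\item a morphism of $\C$ on each edge, starting at the target of the arrow
above it (if any) and ending at the corresponding source object of the
arrow below it (if any).
\end{enumerate}
The two numberings are Cheng's $\tau$ and $\rho$. The \emph{composite}
$|\alpha|$ is the arrow of $Q$ found by composing down the tree, and
permuting so that input $j$ comes from leaf $j$. Explicitly, suppose that
the leaves are numbered from left to right and the root edge carries $u$.
Then $|\alpha|=\iota(u)$ for a bare edge, and otherwise
\[|\alpha|=\iota(u)\circ g\circ(|\alpha_1|,\ldots,|\alpha_m|).\]
Here $g$ is at the lowest node and $\alpha_1,\ldots,\alpha_m$ are the
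\emph{branches} above it. Each branch includes the edge joining it to that
node, and has its own leaves numbered from left to right.

The \emph{slice} $Q^+$ is the symmetric multicategory with
$o(Q^+)=\elt Q$, in which $Q^+(f_1,\ldots,f_n;f)$ is the set of
configurations with $f_i$ at node $i$ and with composite $f$. Its
structure is as follows.
\begin{itemize}
\item Composition is substitution. If $|\beta_i|=f_i$, then
$\alpha\circ(\beta_1,\ldots,\beta_n)$ is formed by replacing node $i$ with
$\beta_i$. Leaf $j$ of $\beta_i$ is joined to the $j$th incoming edge of
that node, and morphisms on merged edges are composed.
\item Permutations act by renumbering the nodes.
\item For $v:g\lra g'$ in $\elt Q$, the arrow $\iota(v)$ is the one-node
configuration with $g$ at its node, whose edges and leaf numbering record
$v$. Every one-node configuration has this form. We call the identity
$\iota(1_g)$ the \emph{plain node} $g$.
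\end{itemize}

From now on $Q$ is tidy. Then $Q^+$ is tidy, by Lemma~\ref{rigid} and
because permutations act freely on numberings. So we have a monad
\[\zeta(Q^+)=(\Set/B,M),\qquad M=T_{Q^+}.\]
An element of $MA$ is a class of \emph{labelled configurations}
$(\alpha;a_1,\ldots,a_n)$, with $a_i\in A_{[f_i]}$; it lies over the class
of $|\alpha|$. We often omit the labels from the notation. By the
definition of $T_{Q^+}$, the classes are generated by three \emph{moves},
in each of which the labels stay with their nodes:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item renumbering the nodes;
\item substituting one-node configurations into the nodes;
\item substituting the whole configuration into a one-node configuration.
\end{enumerate}
Thus an $M$-algebra is a function $\theta$ on labelled configurations,
unchanged by the moves and with $\theta(\alpha)\in A_{[|\alpha|]}$, such
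that
\begin{enumerate}
\item[(A1)] $\theta$ takes a plain node labelled by $a$ to $a$;
\item[(A2)] $\theta\bigl(\alpha\circ(\beta_1,\ldots,\beta_n)\bigr)
=\theta\bigl(\alpha;\theta(\beta_1),\ldots,\theta(\beta_n)\bigr)$ for
labelled $\beta_i$ with $|\beta_i|=f_i$.
\end{enumerate}

\begin{lemma}\label{shape}
The class of a labelled configuration with at least one node depends only
on its tree and on the arrows and labels at the nodes. The class of a bare
edge carrying $u:x\lra y$ depends only on $[x]$.
\end{lemma}

\begin{prf}
The morphism on an edge between two nodes is determined by its ends. Move
(a) changes the numbering of the nodes at will. Move (c) renumbers the
leaves at will, and composes the morphisms on the leaves and root with
arbitrary isomorphisms. This suffices, as $\C$ is a groupoid in which
parallel morphisms are equal.
\end{prf}

\subsection{Comparing the two slices}

\begin{theorem}[Cheng]\label{main}
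For every tidy symmetric multicategory $Q$ we have
\[\zeta(Q)'\cong\zeta(Q^+)\]
in \cat{CartMonad}. More precisely, $T_Q'$ and $T_{Q^+}$ are isomorphic as
monads on $\Set/B$.
\end{theorem}

Informally, both monads describe ways of composing labelled arrows of $Q$.
An operad composes one layer at a time, whereas an $M$-algebra composes an
entire tree at once. We begin by evaluating trees in an operad.

Let $A$ be a $T_Q$-operad and let $\alpha$ be a configuration labelled in
$A$, with $|\alpha|\in Q(y_1,\ldots,y_k;y)$. Given
$\mathbf c=(c_1,\ldots,c_k)$ with $c_j$ fitting $y_j$, put $c_j$ on leaf
$j$ and work downwards by this rule: a node with arrow $g$ and label $a$
turns the list $\mathbf b$ on its incoming edges into $a\circ_g\mathbf b$
on its outgoing edge. The morphisms on the edges are isomorphisms, so every
element fits where it is used. Write $\alpha\langle\mathbf c\rangle$ for
the element reaching the root, and put
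\[\ev(\alpha)=\alpha\langle e_{y_1},\ldots,e_{y_k}\rangle .\]

\begin{lemma}\label{key}
The element $\ev(\alpha)$ lies over the class of $|\alpha|$, and
\[\alpha\langle\mathbf c\rangle=\ev(\alpha)\circ_{|\alpha|}\mathbf c .\]
\end{lemma}

\begin{prf}
We use induction on the number of nodes. Renumbering the leaves (and
$\mathbf c$ with them), or replacing the root morphism by the identity on
its domain, changes neither $\alpha\langle\mathbf c\rangle$ nor
$\ev(\alpha)$. It replaces $|\alpha|$ by an isomorphic arrow, and by (O1)
it does not change the right-hand side. So assume that the leaves are
numbered from left to right and the root carries an identity.

For a bare edge the claim is (O2). Otherwise, let the lowest node have
arrow $g$ and label $a$, let the branches be $\alpha_i$, and put
$h_i=|\alpha_i|$. By induction, $\ev(\alpha)=a\circ_g(\ev\alpha_i)_i$ lies
over the class of $g\circ(h_i)_i=|\alpha|$. Dividing $\mathbf c$ into
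blocks $\mathbf c_i$, one for each branch, we get
\[\alpha\langle\mathbf c\rangle
=a\circ_g\bigl(\alpha_i\langle\mathbf c_i\rangle\bigr)_i
=a\circ_g\bigl(\ev(\alpha_i)\circ_{h_i}\mathbf c_i\bigr)_i
=\ev(\alpha)\circ_{|\alpha|}\mathbf c\]
by induction and (O3).
\end{prf}

\begin{proposition}\label{algebras}
The categories of $T_Q$-operads and of $M$-algebras are isomorphic over
$\Set/B$.
\end{proposition}

\begin{prf}
We pass from each structure to the other, keeping the collection $A$ fixed.

\step{From operads to algebras}
We show that $\ev$ is an algebra structure. By (O2), it takes any one-node
configuration to its label, which gives (A1). When we evaluate
$\alpha\circ(\beta_1,\ldots,\beta_n)$, the copy of $\beta_i$ turns its
incoming list $\mathbf c$ into $\beta_i\langle\mathbf c\rangle$. By
Lemma~\ref{key} this is $\ev(\beta_i)\circ_{f_i}\mathbf c$, which is
exactly what node $i$ of $\alpha$ produces when labelled by
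$\ev(\beta_i)$. This gives (A2). These two facts show that $\ev$ is
unchanged by moves (b) and (c), and it ignores the numbering of nodes.

\step{From algebras to operads}
Let $\theta$ be an algebra structure. Write $\gamma(g;h_1,\ldots,h_m)$ for
the configuration with $g$ at the lowest node, a node $h_i$ on its $i$th
input, and no other nodes. Its edges carry identities and its leaves are
numbered from left to right, so its composite is
$g\circ(h_1,\ldots,h_m)$. Put
\begin{align*}
e_x&=\theta(\text{the bare edge carrying }1_x),\\
a\circ_g(c_1,\ldots,c_m)&=\theta\bigl(\gamma(g;h_1,\ldots,h_m);a,c_1,\ldots,c_m\bigr),
\end{align*}
where $h_i$ is any arrow with target $x_i$ and with $c_i\in A_{[h_i]}$.
These elements lie in the required fibres, and $e_x$ depends only on $[x]$
by Lemma~\ref{shape}.

For (O1), let $v:g\lra g'$ have permutation $\sigma$, and let $h'_i$ be the
arrows chosen in forming $a\circ_{g'}(c_{\sigma1},\ldots,c_{\sigma m})$.
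Since $c_{\sigma i}$ lies over both $[h_{\sigma i}]$ and $[h'_i]$, there
are morphisms $v_i:h_{\sigma i}\lra h'_i$. Substituting $\iota(v)$ and the
$\iota(v_i)$ into $\gamma(g';h'_1,\ldots,h'_m)$ yields the tree, arrows and
labels of $\gamma(g;h_1,\ldots,h_m)$. So the two have the same class, by
move (b) and Lemma~\ref{shape}. The case $v=1_g$ also shows that the
choice of the $h_i$ is immaterial.

The other two axioms follow from (A1) and (A2). In the substitutions
below, any node not mentioned is replaced by the plain node with the same
arrow and label.

For (O2), substitute a bare edge for the lower node of $\gamma(1_x;h)$, or
bare edges for the upper nodes of $\gamma(g;1_{x_1},\ldots,1_{x_m})$. In
each case a plain node remains, whose value is its label.

For (O3), consider the tree $\delta$ with three layers of arrows $g$,
$(h_i)$, $(k_{ij})$, labelled by $a$, $(b_i)$, $(c_{ij})$. Up to the
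numbering of nodes, we obtain $\delta$ by substituting the
$\gamma(h_i;(k_{ij})_j)$ for the upper nodes of
$\gamma\bigl(g;(h_i\circ(k_{ij})_j)_i\bigr)$. We also obtain it by
substituting $\gamma(g;(h_i)_i)$ for the lowest node of
$\gamma\bigl(g\circ(h_i)_i;(k_{ij})_{ij}\bigr)$. So both sides of (O3)
equal $\theta(\delta)$.

\step{The constructions are inverse}
Start with an operad. Then $\ev$ takes the bare edge $1_x$ to $e_x$, and by
(O2) it takes $(\gamma(g;h_1,\ldots,h_m);a,c_1,\ldots,c_m)$ to
$a\circ_g(c_1,\ldots,c_m)$. So we recover the operad.

Start instead with an algebra $\theta$, and form $\ev$ in the resulting
operad. We show $\theta=\ev$ by induction on the number of nodes. They
agree on bare edges by Lemma~\ref{shape}. Let $\alpha$ have lowest node
$g$, labelled by $a$, and branches $\alpha_i$. By the same lemma, $\alpha$
has the class of the configuration obtained by substituting the $\alpha_i$
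for the upper nodes of $\gamma(g;|\alpha_1|,\ldots,|\alpha_m|)$. Hence
\[\theta(\alpha)=a\circ_g(\theta\alpha_i)_i=a\circ_g(\ev\alpha_i)_i=\ev(\alpha).\]

Finally, the units and composites are values of $\theta$, and $\theta=\ev$
is built from units and composites. So a map of collections preserves one
structure if and only if it preserves the other.
\end{prf}

\begin{prf}[Proof of Theorem~\ref{main}]
The forgetful functor from $M$-algebras has a left adjoint, and the induced
monad is $M$. By Proposition~\ref{algebras}, the same holds for the
forgetful functor from $T_Q$-operads. Any two left adjoints of a functor
induce isomorphic monads, so $T_Q'\cong M=T_{Q^+}$ as monads on
$(\Set/S)/T_Q1\cong\Set/B$.
\end{prf}

\subsection{Comparing the opetopes}

Let $I$ be the symmetric multicategory whose only object, object-morphism
and arrow are $\ast$ and its identities, and let $I^{k+}$ be its $k$-fold
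slice. The category of Baez--Dolan \emph{$k$-opetopes}, in Cheng's sense,
is $\C_k=o(I^{k+})$. Leinster starts from $(\Set/S_0,T_0)=(\Set,\id)$, with
$S_0=1$, and puts
\[(\Set/S_{k+1},T_{k+1})=(\Set/S_k,T_k)',\qquad S_{k+1}=T_k1 .\]
The elements of $S_k$ are the \emph{Leinster $k$-opetopes}.

\begin{corollary}\label{opetopes}
For every $k\geq0$ we have $\zeta(I^{k+})\cong(\Set/S_k,T_k)$ and
$\C_k\simeq S_k$.
\end{corollary}

\begin{prf}
Every $I^{k+}$ is tidy, since $I$ is. We show by induction that there is a
bijection between $S_k$ and the set of isomorphism classes in $\C_k$, under
which the two monads are isomorphic. For $k=0$ we have $T_IX\cong X$, with
trivial unit and multiplication. An isomorphism of this kind for $k$
identifies the collections and the operads of the two monads. It therefore
gives an isomorphism of the same kind
$\zeta(I^{k+})'\cong(\Set/S_{k+1},T_{k+1})$, and Theorem~\ref{main}
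completes the step. Lastly, tidiness makes $\C_k$ equivalent to its set of
isomorphism classes.
\end{prf}

To include the third theory we quote \cite{che1}. There, each generalised
multicategory $N$ is given a slice $N_+$ and an associated tidy symmetric
multicategory $\xi(N)$. It is shown that there is an equivalence
$\xi(N)^+\lra\xi(N_+)$, that is, a morphism which is an equivalence on
object-categories and a bijection on each set of arrows. It is also shown
that the set $P_k$ of $k$-dimensional multitopes is equivalent to $\C_k$.
An equivalence of tidy multicategories induces bijections on classes of
objects and on classes of labelled arrows, compatibly with $\eta$ and
$\mu$. So we recover the remaining comparisons of \cite{che2}.

\begin{corollary}
For every generalised multicategory $N$ and every $k\geq0$,
\[\zeta\xi(N_+)\cong\zeta(\xi(N)^+)\cong(\zeta\xi(N))'
\qquad\text{and}\qquad P_k\simeq\C_k\simeq S_k .\]
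\end{corollary}

\appendix

\section{Proof of Proposition~\ref{suitable}}\label{app}

Write $T=T_Q$. The unit is well defined because $x\cong y$ gives
$1_x\cong1_y$. For the multiplication, representatives $h_i$ with the right
targets exist, as we may compose with isomorphisms. Two choices of
representatives are related by a morphism $g\lra g'$, with permutation
$\sigma$, and morphisms $h_{\sigma i}\lra h'_i$ matching the labels. Expand
$g'\circ(h'_1,\ldots,h'_m)$ using these. The two object-morphisms meeting
at each input of $g$ compose to an endomorphism, so they cancel.
Associativity and equivariance move the remaining object-morphisms and
permutations to the outside. This gives a morphism
$g\circ(h_i)_i\lra g'\circ(h'_i)_i$ matching the labels, so $\mu$ is well
defined. Naturality is clear, and on representatives the monad laws are the
unit and associativity laws of $Q$.

By Lemma~\ref{rigid}, for each $g\in Q(x_1,\ldots,x_m;x)$ the map
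$\mathbf p\mapsto[g;\mathbf p]$ is a bijection from
\[X_{[x_1]}\times\cdots\times X_{[x_m]}\]
to the fibre of $TX\lra T1$ over $[g]$. So each $(TX)_s$ is, naturally in
$X$, a coproduct of finite products of fibres of $X$. It follows that $T$
preserves pullbacks and colimits of sequences.

By the pasting law for pullbacks, it is enough to check the naturality
squares of $\eta$ and $\mu$ at the maps $X\lra1$, and we do so on fibres.
The unit identifies $X_{[x]}$ with the fibre of $TX$ over $[1_x]$. If $h_i$
has target $x_i$ and source $(x_{ij})_j$, then the fibre of $TTX$ over
$[g;[h_1],\ldots,[h_m]]$ and the fibre of $TX$ over
$[g\circ(h_1,\ldots,h_m)]$ are both $\prod_{i,j}X_{[x_{ij}]}$, and $\mu$
identifies them. So $T$ is cartesian. The remaining conditions for
suitability hold in $\Set$, and hence fibrewise in $\Set/S$.
\hspace*{\fill}$\Box$

\end{document}
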